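\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}

\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Ex}{\operatorname{\mathbb E}}
\newcommand{\ee}{\mathbf e}
\newcommand{\ii}{\mathrm i}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}[1]{\lfloor\!\lfloor #1\rfloor\!\rfloor}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Deterministically Approximating the Total Variation Distance\\ between Ising Models up to the Uniqueness Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feng, Liu and Liu gave a deterministic fully polynomial-time approximation scheme (FPTAS) for the total variation distance (TV distance) between product distributions and between Markov chains. They asked for such algorithms for Ising models and Bayesian networks.

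We give a deterministic FPTAS for the TV distance between any two Ising models with bounded external fields whose couplings lie below the tree uniqueness threshold. The models may have different graphs and different couplings of either sign, and the exponent of the running time does not depend on the maximum degree. The threshold is optimal unless $\mathbf{NP}=\mathbf{RP}$. The previous deterministic algorithm (Li and Yang 2026) needs bounded degree and two models that differ only in their external fields.

The main step computes the characteristic function of the log-likelihood ratio at every frequency, far outside the region where the partition function is known to have no zeros. We show that either this function is negligible, or the spins responsible for the difficulty are few enough to be decoupled from the model. The distribution of those spins is then sparsified.

The same sparsification gives a deterministic FPTAS for the TV distance between a Bayesian network of bounded treewidth and an arbitrary Bayesian network of bounded in-degree.
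\end{abstract}

\section{Introduction}

The \emph{total variation distance} between two distributions on a finite set is
\[
 \TV(P,Q)=\frac12\sum_x|P(x)-Q(x)|.
\]
When $P$ and $Q$ are succinctly described distributions on $n$ variables, the sum has exponentially many terms. Evaluating it is $\#\mathbf P$-hard even for product distributions~\cite{BGM23}, so one asks for an approximation with relative error $\eps$. For product distributions, Feng, Guo, Jerrum and Wang~\cite{FGJW23} found a randomized algorithm. Feng, Liu and Liu~\cite{FLL24} found a deterministic one, which also handles Markov chains.

The algorithm of~\cite{FLL24} needs the past and the future to be independent given the current state, under both distributions. Its authors asked whether this requirement can be relaxed, and named Ising models, Bayesian networks and Gaussians as targets. The Gaussian case was settled in~\cite{BFS25}. This paper is about the other two.

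An \emph{Ising model} is given by a real symmetric matrix $J$ with zero diagonal and a real vector $h$. It is the distribution on $\{\pm1\}^n$ proportional to $e^{H(x)}$, where
\[
 H(x)=\sum_{i<j}J_{ij}x_ix_j+\sum_ih_ix_i .
\]
For an integer $\Delta\ge3$, let $\cU(\Delta,\delta,b)$ be the class of models with $|h_i|\le b$ for all $i$ and
\begin{equation}\label{eq:uniq}
 \text{each row of $J$ has at most $\Delta$ nonzero entries},\qquad
 (\Delta-1)\tanh|J_{ij}|\le1-\delta\ \text{ for all }i,j .
\end{equation}
This is the tree uniqueness condition with gap $\delta$. The class contains sparse models, dense mean-field models ($\Delta=n-1$), and all densities in between.

Feng, Liu and Yang~\cite{FLY25} gave randomized algorithms for the TV distance between Ising models with bounded marginals. Deterministic algorithms were recently found by Li and Yang~\cite{LY26}. These require a common graph of constant degree and one common coupling on all edges, so only the fields may differ and the log-likelihood ratio is linear. We remove these restrictions.

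\begin{quote}
\textbf{Theorem~\ref{thm:ising}} (TV distance between Ising models)
\it Fix $\delta\in(0,1)$ and $b\ge0$. Given $\Delta\ge3$, two models $P,Q\in\cU(\Delta,\delta,b)$ on $n$ spins, and $\eps\in(0,1)$, a deterministic algorithm outputs $\widehat T$ with $(1-\eps)\TV(P,Q)\le\widehat T\le\TV(P,Q)$. Its running time is polynomial in the input length and $1/\eps$, with an exponent that depends only on $\delta$ and $b$.
\end{quote}

If $1-\delta$ in~\eqref{eq:uniq} is replaced by a constant larger than $1$, then even a randomized approximation scheme would imply $\mathbf{NP}=\mathbf{RP}$ (Proposition~\ref{prop:hard}).

For two general Bayesian networks of bounded in-degree, relative approximation is $\mathbf{NP}$-hard~\cite{BGM23}. We show that it suffices to restrict \emph{one} of the two distributions.

\begin{quote}
\textbf{Theorem~\ref{thm:bayes}} (TV distance to a Bayesian network)
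\it Fix $d\ge1$. There is a deterministic FPTAS, with the same guarantee, for $\TV(P,Q)$ when $P$ is a Markov chain on $[q]^n$ and $Q$ is any Bayesian network on $[q]^n$ of in-degree at most $d$. For fixed $q$, the same holds when $P$ is a Bayesian network whose moral graph has bounded treewidth.
\end{quote}

Here the two graphs are unrelated, and the probability tables may contain zeros. In both theorems the exponents are large, and we have not tried to optimize them.

\subsection{Technical Overview}

The log-likelihood ratio of two Ising models is a quadratic polynomial. By Fourier approximation, Theorem~\ref{thm:ising} reduces to computing
\[
 \Ex_{x\sim P}\ e^{2\pi\ii\,p(x)}
\]
within an inverse polynomial additive error $\eta$. Here $p$ is a quadratic polynomial whose graph has degree at most $2\Delta$. Its coefficients are arbitrary, because high frequencies are needed.

The expectation is a ratio of two partition functions, one of which has complex parameters. Reduce the coefficients of $p$ modulo $1$. Call a spin \emph{heavy} if the absolute values of its quadratic coefficients add up to more than a small constant. If no spin is heavy, then either the answer is negligible, or we reach a zero-free region after enumerating $O(\log(1/\eta))$ spins. In that region we extrapolate from models with very weak real couplings, for which we derandomize Glauber dynamics.

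The heavy spins are the main difficulty. We treat them in three steps.

\emph{There are few heavy spins.} If $W$ is the set of heavy spins, the expectation has modulus at most $e^{-c|W|/\Delta}$. So we may assume $|W|=O(\Delta\log(1/\eta))$. When $\Delta$ grows, this is still too many spins to enumerate.

\emph{The heavy spins can be decoupled.} Replace each coupling that touches $W$ by its mean-field approximation. The spins of $W$ become independent. Because couplings are $O(1/\Delta)$, this change of measure costs a factor $e^{O(|W|/\Delta)}$. The degree cancels against the previous bound, and the cost is polynomial in $1/\eta$.

\emph{Independent spins can be sparsified.} We reveal the spins of $W$ one at a time and keep a short weighted list of partial assignments $u$. Each $u$ is viewed as the unit vector $e^{2\pi\ii\,p(u,\cdot)}$ in the $L^2$ space of the unrevealed spins. A greedy rule shortens the list while nearly preserving its mean, and it needs only inner products. An inner product involves the difference $p(u,\cdot)-p(u',\cdot)$. This difference is \emph{linear}, so it has no heavy spins and can already be handled.

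The last step lowers the degree of any polynomial by one. Applied recursively along a Markov chain, it gives Theorem~\ref{thm:bayes} with additive error. To get relative error, we show that the log-likelihood ratio can be much larger than its average only on configurations that contain a rare pattern of constant size.

\subsection{Related Works and Open Problems}

Alternating between extension and sparsification is the scheme of~\cite{FLL24}. Geometric versions of it handle mixtures and other latent-variable models~\cite{Fu26,BCFM26}. For two Bayesian networks on the same graph, \cite{BGM24} gives a randomized algorithm whenever exact inference is tractable.

The closest work is that of Li and Yang~\cite{LY26}. We take two ideas from it: the passage to characteristic functions, and the enumeration of large \emph{linear} phases in Lemma~\ref{lem:light}. Their results also cover the hard-core model and some low-temperature Ising models with fields, which ours do not. Lower bounds on the TV distance in terms of the parameters, like Claim~\ref{cl:lb}, appear in~\cite{FLY25}.

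Yin and Zhang~\cite{YZ26} recently obtained FPTASs for partition functions of several spin systems with exponents independent of the degree; see also~\cite{Yi26} for dense zero-field models. Proposition~\ref{prop:Z} is a result of this kind, and we claim no priority for its real case. We need non-uniform complex parameters, so we include a proof. It uses Barvinok's interpolation idea~\cite{Bar16} and a zero-free region similar to those of~\cite{LSS19,BB21}.

Our problem is nontrivial even when the partition function is easy. If $P$ is uniform and the couplings of $Q$ tend to zero, it becomes the approximation of $\Ex|p|$ for an arbitrary mean-zero quadratic form on the cube. The deterministic algorithms of~\cite{DDS13,DS14} for such quantities are not polynomial in $1/\eps$.

The greedy rule of Lemma~\ref{lem:sparsify} is a standard derandomization of Maurey's sampling argument, close to kernel herding~\cite{CWS10}. A similar rule is used in~\cite{HLMM26}. Lowering the degree by taking differences goes back to Weyl, and is central to generators for polynomials over finite fields~\cite{Vio09}. Other borrowed ideas are credited where they are used.

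Two questions remain open. Can the bound on the fields be removed? Can~\eqref{eq:uniq} be replaced by Dobrushin's condition or a spectral condition? Our argument does not cover a model with a few strong couplings compared against a dense perturbation of it.

\section{Notations}

We write $[n]=\{1,\dots,n\}$, $t_+=\max(t,0)$ and $\ee(t)=e^{2\pi\ii t}$. For a matrix, $\|J\|=\max_i\sum_j|J_{ij}|$. Coupling matrices are always symmetric with zero diagonal. The partition function $Z(J,h)=\sum_xe^{H(x)}$ is defined for complex parameters as well. Condition~\eqref{eq:uniq} gives $|J_{ij}|\le\frac12\log\frac{\Delta}{\Delta-2}$, and hence
\begin{equation}\label{eq:basic}
 e^{2|J_{ij}|}\le3,\qquad\|J\|\le2 .
\end{equation}
In particular, fixing some spins of a model in $\cU(\Delta,\delta,b)$ leaves a model in $\cU(\Delta,\delta,b+2)$.

A function has \emph{order} at most $d$ if it is given as a sum of tables that each depend on at most $d$ coordinates. Markov chains may have time-dependent transitions.

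Inputs are rational and written in binary. We say that a quantity can be \emph{estimated} if a deterministic algorithm computes it within any additive error $\eta\in(0,1/2)$, in time polynomial in the input length and $1/\eta$. These polynomials, and the positive constants $c,C$, depend only on the fixed parameters and never on $\Delta$. Irrational intermediate values are computed to polynomially many bits. The resulting errors are exponentially small and we suppress them.

It suffices to achieve two-sided relative error $\eps/2$, since dividing by $1+\eps/2$ then gives the guarantee in our theorems.

We use Finner's inequality~\cite{Fin92}. It says that if $F_1,\dots,F_m\ge0$ are functions of independent variables, and each variable is an argument of at most $D$ of them, then $\Ex\prod_iF_i\le\prod_i(\Ex F_i^D)^{1/D}$. We also use two standard approximation facts, proved in Appendix~\ref{app}.

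\begin{lemma}[Fourier approximation]\label{lem:fejer}
Let $\psi:[-1,1]\to[-4,4]$ be $4$-Lipschitz and computable in polynomial time. In time polynomial in $1/\eta$ one can find $\sum_{|k|\le K}c_k\ee(kt/4)$, with $K=O(\eta^{-2})$ and $|c_k|=O(1)$, that is within $\eta$ of $\psi(t)$ on $[-1,1]$.
\end{lemma}

\begin{lemma}[Extrapolation]\label{lem:extra}
Fix $R>1$ and $a>0$. Let $g$ be holomorphic on a neighborhood of the disc $|w|\le R$, with $|g|\le B$ on the disc, where $B\ge2$. Then $g(\ii)$ can be computed efficiently within $\eta$ from the values of $g$ at $O(\log(B/\eta))$ explicit points of $[0,a]$, each known within $(\eta/B)^{C}$. The constants depend only on $R$ and $a$.
\end{lemma}

\section{Sparsify a List of Configurations}

\begin{lemma}[Sparsification]\label{lem:sparsify}
Let $\nu$ be an explicitly listed distribution, and let $M$ be a positive integer. To each point $u$ of its support attach a vector $\phi_u$ of norm at most $1$ in a Hilbert space. Suppose we are given numbers $g(u,u')$ within $1/M$ of $\Re\langle\phi_u,\phi_{u'}\rangle$. Then in deterministic polynomial time we can find $u_1,\dots,u_M$ in the support such that
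\[
 \Bigl\|\frac1M\sum_{t=1}^M\phi_{u_t}-\Ex_{u\sim\nu}\phi_u\Bigr\|\le\sqrt{8/M}.
\]
\end{lemma}

\begin{proof}
Let $a,a'\sim\nu$ be independent. Put $\psi_u=\phi_u-\Ex\phi_a$ and
\[
 \bar g(u,u')=g(u,u')-\Ex g(a,u')-\Ex g(u,a')+\Ex g(a,a').
\]
Then $\bar g(u,u')$ is within $4/M$ of $\Re\langle\psi_u,\psi_{u'}\rangle$, and $\Ex\bar g(u,a')=0$ for every $u$. So for each $t$ in turn we can choose $u_t$ with $\sum_{r<t}\bar g(u_r,u_t)\le0$. It follows that
\[
 \Bigl\|\sum_t\psi_{u_t}\Bigr\|^2=\sum_t\|\psi_{u_t}\|^2+2\sum_{r<t}\Re\langle\psi_{u_r},\psi_{u_t}\rangle\le4M+M^2\cdot\frac4M=8M.\qedhere
\]
\end{proof}

We apply the lemma with two different choices of the vectors $\phi_u$.

\subsection{Lowering the Order of a Phase}

Let $X=(X_1,\dots,X_N)$ be a Markov chain on $[q]$, let $Y$ be a random vector independent of $X$, and let $p(x,y)$ be a real function. For a prefix $u\in[q]^k$ of positive probability, let $V_u$ have the law of $(X_{k+1},\dots,X_N,Y)$ given $X_k=u_k$. For two such prefixes of length $k$ with $u_k=u'_k$, define the \emph{overlap}
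\[
 \Ex\,\ee\bigl(p(u,V_u)-p(u',V_u)\bigr).
\]
If $p$ has order at most $d$, then $p(u,\cdot)-p(u',\cdot)$ has order at most $d-1$. Indeed, the tables that avoid the first $k$ coordinates cancel, and every other table loses an argument.

\begin{lemma}\label{lem:order}
Using $\mathrm{poly}(N,q,M)$ overlaps, each known within $1/M$, one can compute in polynomial time a distribution $\nu$ on at most $qM$ points of $[q]^N$ such that
\[
 \bigl|\Ex_{u\sim\nu}\Ex\,\ee(p(u,Y))-\Ex\,\ee(p(X,Y))\bigr|\le N\sqrt{8/M}.
\]
\end{lemma}

\begin{proof}
We maintain a distribution $\nu_k$ on prefixes of length $k$ whose last symbol has the law of $X_k$. Call $\Ex_{u\sim\nu_k}\Ex\,\ee(p(u,V_u))$ its value. We start with the empty prefix, whose value is $\Ex\,\ee(p(X,Y))$.

Given $\nu_{k-1}$, append one step of the chain. This gives at most $q^2M$ prefixes and, by the Markov property, does not change the value. For each possible last symbol $s$, condition on $u_k=s$ and apply Lemma~\ref{lem:sparsify} to the unit vectors $\phi_u=\ee(p(u,\cdot))$. They lie in the $L^2$ space of the common law of $V_u$, and their inner products are overlaps. Give each of the $M$ selected prefixes weight $\Pr[X_k=s]/M$. This defines $\nu_k$.

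Since $\Ex\,\ee(p(u,V_u))=\langle\phi_u,1\rangle$, each round changes the value by at most $\sqrt{8/M}$. Output $\nu_N$.
\end{proof}

\subsection{Derandomizing Glauber Dynamics}

\begin{lemma}\label{lem:weak}
For real $J,h$ with $\|J\|\le1/32$ and $|h_i|\le b$, the quantity $\log Z(J,h)$ can be estimated. No bound on the degree is needed.
\end{lemma}

\begin{proof}
We have $Z=e^{H(1,\dots,1)}/\prod_v\Pr[x_v=1\mid x_1=\dots=x_{v-1}=1]$. Each factor is at least a constant and is a marginal of a model of the same kind. So it suffices to estimate the mean of one spin $x_v$.

Let $P_i$ be the operator that resamples spin $i$ from its conditional law. Run $\ell=\lceil\log_2(4/\eta)\rceil$ sweeps through all spins, and call the updated sites $i_1,\dots,i_T$, where $T=n\ell$. Flipping $x_j$ changes the conditional law of $x_i$ by at most $|J_{ij}|$ in TV distance. Couple a chain with a fixed start to a stationary chain, using the optimal coupling at each update. By induction, after $\ell$ sweeps they disagree at any given site with probability at most $32^{-\ell}$. Put
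\[
 f_t=P_{i_{t+1}}\cdots P_{i_T}\,x_v .
\]
Then $f_T=x_v$, and $f_0$ is everywhere within $\eta/2$ of the desired mean.

\emph{A tree expansion.} We expand the update rule in monomials, as in information percolation~\cite{LS17}. Since $|\tanh|\le1$ on the strip $|\Im z|\le\pi/4$, we have $\tanh(h_i+z)=\sum_k\alpha_{i,k}z^k$ with $|\alpha_{i,k}|\le2^k$. The operator $P_i$ fixes a multilinear monomial that does not contain $x_i$. In any other multilinear monomial it replaces $x_i$ by
\begin{equation}\label{eq:expand}
 \sum_{k\ge0}\ \sum_{j_1,\dots,j_k}\alpha_{i,k}\prod_{r=1}^kJ_{ij_r}x_{j_r}.
\end{equation}
Let $\tau$ range over finite rooted ordered trees with node labels in $[n]$ and root label $v$. Let $\omega(\tau)$ be the product of $2|J_{ij}|$ over its edges, where $i,j$ are the labels of the endpoints. For a set $A$ of nodes, put $\chi_A(x)=\prod_{a\in A}x_{\mathrm{label}(a)}$. We claim that
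\begin{equation}\label{eq:trees}
 f_t=\sum_\tau c_t(\tau)\,\chi_{A_t(\tau)},\qquad|c_t(\tau)|\le\omega(\tau),
\end{equation}
for some sets $A_t(\tau)$ of nodes of $\tau$.

To see this, represent each term by a tree whose \emph{active} leaves have distinct labels and form the current monomial. Start with an active root and apply $P_{i_T},P_{i_{T-1}},\dots$ in turn. When $P_i$ meets an active leaf labelled $i$, choose a term of~\eqref{eq:expand}. Deactivate the leaf and give it active children labelled $j_1,\dots,j_k$. Then deactivate equally labelled active leaves in pairs by a fixed rule, using $x_j^2=1$. A node receives children at most once. Hence two different sequences of choices give different trees, as one sees at the first choice where they differ. So each tree occurs at most once, which proves~\eqref{eq:trees}. Absolute convergence follows from the next paragraph.

\emph{The vectors.} Let $\phi_x=\frac12\bigl(\sqrt{\omega(\tau)}\,\chi_A(x)\bigr)_{\tau,A}$, where $A$ ranges over all sets of nodes of $\tau$. Then
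\[
 4\langle\phi_x,\phi_{x'}\rangle=\sum_\tau\omega(\tau)\prod_{a\in\tau}\bigl(1+x_{\mathrm{label}(a)}x'_{\mathrm{label}(a)}\bigr),
\]
and all terms are nonnegative. Let $K_i^{(k)}$ be the analogous sum over trees with root label $i$ and at most $k$ levels. Then
\[
 K_i^{(0)}=0,\qquad K_i^{(k+1)}=\frac{1+x_ix_i'}{1-2\sum_j|J_{ij}|K_j^{(k)}} .
\]
By induction $K_i^{(k)}\le4$, and this holds even if $J$ is doubled. Therefore $\|\phi_x\|\le1$ and $\sum_\tau\omega(\tau)\le2$. Moreover, trees with at least $k$ edges contribute at most $4\cdot2^{-k}$. So $O(\log M)$ rounds of the recursion give any inner product within $1/M$. Finally, \eqref{eq:trees} shows that $f_t(x)=\langle\phi_x,\beta_t\rangle$ for a vector with $\|\beta_t\|^2\le4\sum_\tau\omega(\tau)\le8$.

\emph{The algorithm.} Let $\nu_0$ be any point mass. Obtain $\nu_t$ by applying the update at $i_t$ to $\nu_{t-1}$, which gives at most $2M$ configurations, and then applying Lemma~\ref{lem:sparsify}. Since $f_{t-1}=P_{i_t}f_t$,
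\[
 |\Ex_{\nu_t}f_t-\Ex_{\nu_{t-1}}f_{t-1}|\le\|\beta_t\|\sqrt{8/M}\le8/\sqrt M .
\]
With $M=\lceil(16T/\eta)^2\rceil$, the number $\Ex_{\nu_T}x_v$ is the required estimate.
\end{proof}

\section{Ising Models with Complex Parameters}

The next two lemmas follow from Weitz's recursion~\cite{Wei06}. Their proofs are in Appendix~\ref{app}.

\begin{lemma}[Zero-free region]\label{lem:zero}
There is $\gamma=\gamma(\delta)\in(0,1)$ with the following property. Let $J$ be real and satisfy~\eqref{eq:uniq}. Let $E$ be a complex coupling matrix and $g$ a complex vector with $|\Im g_i|+\sum_j|E_{ij}|\le\gamma$ for all $i$. Then $Z(J+E,g)\ne0$.
\end{lemma}

\begin{lemma}[Product decomposition]\label{lem:mix}
There is $\rho=\rho(b)\in(0,1/2)$ such that every model in $\cU(\Delta,\delta,b)$ is a mixture of product distributions whose marginal probabilities all lie in $[\rho,1-\rho]$.
\end{lemma}

\begin{proposition}\label{prop:Z}
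Let $(J,h)\in\cU(\Delta,\delta,b)$. Let $A$ and $\theta$ be real, with $|\theta_i|+\sum_j|A_{ij}|\le\gamma/4$ for all $i$. Then a logarithm of $Z(J+\ii A,h+\ii\theta)$ can be estimated. For $A=0$ and $\theta=0$, the real logarithm can be estimated.
\end{proposition}

\begin{proof}
Put $\sigma=\gamma/8$, $r=1-e^{-1/\sigma}$ and $\psi(w)=-\sigma\log(1+rw^2)$. Then $\psi(0)=0$, $\psi(\ii)=1$, and $\psi$ is real on the real axis. Choose $R'\in(1,2]$ with $1-rR'^2\ge(1-r)/2$. For $|w|\le R'$,
\[
 -\sigma\log2\le\Re\psi(w)\le1+\sigma\log2,\qquad|\Im\psi(w)|\le\sigma\pi/2 .
\]
So $\psi(w)$ is within $2\sigma$ of some $s\in[0,1]$. Apply Lemma~\ref{lem:zero} to $sJ$ with $E=(\psi(w)-s)J+wA$ and fields $h+w\theta$. Its hypothesis holds because $2\sigma\|J\|+2\cdot\gamma/4\le\gamma$. Hence
\[
 g(w)=\log Z\bigl(\psi(w)J+wA,\ h+w\theta\bigr)
\]
has a holomorphic branch near the disc $|w|\le R'$ that is real on the real axis.

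On that disc $\Re g\le Cn$, and $|g(0)|\le Cn$. The Borel--Carath\'eodory inequality gives $|g|\le C'n$ for $|w|\le(1+R')/2$. For $w\in[0,a]$, with $a$ a small constant, the parameters are real and the coupling matrix has norm at most $1/32$. So $g(w)$ can be estimated there by Lemma~\ref{lem:weak}. Lemma~\ref{lem:extra} now estimates $g(\ii)$. For the last assertion, take its real part.
\end{proof}

\section{Estimate the Characteristic Function}

\setcounter{theorem}{2}
\begin{theorem}\label{thm:cf}
Let $\mu\in\cU(\Delta,\delta,b)$. Let $p$ be a multilinear quadratic polynomial with arbitrary rational coefficients, in which each variable occurs in at most $2\Delta$ quadratic monomials. Then $\Ex_\mu\ee(p)$ can be estimated.
\end{theorem}

We write $p$ in the variables $s_i=(1+x_i)/2\in\{0,1\}$:
\[
 p=a_0+\sum_ia_is_i+\sum_{i<j}a_{ij}s_is_j,\qquad a_{ji}=a_{ij}.
\]
Only the coefficients modulo $1$ matter, so we take them in $[-1/2,1/2]$. The \emph{load} of spin $i$ is $\ell_i=\sum_j|a_{ij}|$.

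By Lemma~\ref{lem:mix}, an upper bound on $|\Ex_\mu\ee(p)|$ need only be proved for product distributions with marginals in $[\rho,1-\rho]$. For such a distribution, $\varphi_i(t)=\Ex\,\ee(ts_i)$ satisfies
\begin{equation}\label{eq:phi}
 |\varphi_i(t)|^2=1-4\Pr[s_i=0]\Pr[s_i=1]\sin^2\pi t\le\exp(-2\rho\sin^2\pi t).
\end{equation}

\subsection{Phases with Small Loads}

\begin{lemma}\label{lem:light}
There is a rational $\kappa=\kappa(\delta,b)\in(0,1)$ such that $\Ex_\mu\ee(p)$ can be estimated whenever $\mu\in\cU(\Delta,\delta,b)$ and all loads of $p$ are at most $\kappa$. The linear coefficients are unrestricted.
\end{lemma}

\begin{proof}
Fix a positive rational $\kappa_0\le\gamma/(8\pi)$ and let $S=\{i:|a_i|>\kappa_0\}$. We will choose $\kappa\le\kappa_0/2$.

Consider a product distribution as above, and fix the spins outside $S$. The linear coefficients on $S$ stay at distance at least $\kappa_0/2$ from the integers. By~\eqref{eq:phi}, each of the corresponding linear phases has mean of modulus at most a constant $\lambda\in[1/2,1)$. Write $\ee(a_{ij}s_is_j)=1+(\ee(a_{ij})-1)s_is_j$ and expand the product over pairs in $S$. A term that uses $k$ pairs leaves at least $|S|-2k$ spins untouched. So the expectation has modulus at most
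\[
 \lambda^{|S|}\prod_{\{i,j\}\subseteq S}\Bigl(1+\frac{2\pi|a_{ij}|}{\lambda^2}\Bigr)\le\bigl(\lambda e^{4\pi\kappa}\bigr)^{|S|}\le\lambda^{|S|/2},
\]
once $\kappa$ is small enough. Thus $|\Ex_\mu\ee(p)|\le\lambda^{|S|/2}$. If this is at most $\eta$, output $0$.

Otherwise $|S|=O(\log(1/\eta))$, and we enumerate the assignments to $S$. After fixing one, every remaining spin has $|a_i|+\ell_i\le2\kappa_0$. In the variables $x_i$, the polynomial $2\pi p$ then has quadratic coefficients $A_{ij}$ and linear coefficients $\theta_i$ with
\[
 |\theta_i|+\sum_j|A_{ij}|\le\pi(|a_i|+\ell_i)\le\gamma/4 .
\]
So Proposition~\ref{prop:Z} computes the sum of $e^{H}\ee(p)$ over the remaining spins with relative error $\eta/4$. The moduli of these sums add up to at most $Z(J,h)$. Add them and divide by an approximation of $Z(J,h)$ with relative error $\eta/4$.
\end{proof}

From now on $\kappa=\kappa(\delta,b+2)$, so that the lemma also applies after fixing spins. Let
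\[
 W=\{i:\ell_i>\kappa\}
\]
be the set of \emph{heavy} spins.

\subsection{Many Heavy Spins Force Cancellation}

\begin{lemma}\label{lem:heavy}
Under the hypotheses of Theorem~\ref{thm:cf}, $|\Ex_\mu\ee(p)|\le\exp(-c_0|W|/\Delta)$ for a constant $c_0>0$.
\end{lemma}

\begin{proof}
We may assume that $\mu$ is a product distribution satisfying~\eqref{eq:phi}. Split the spins uniformly at random into sets $U$ and $V$. Each $i\in W$ satisfies
\[
 i\in U\quad\text{and}\quad\sum_{j\in V}|a_{ij}|\ge\kappa/2
\]
with probability at least $1/4$. Fix a split for which the set $W'$ of such spins has size at least $|W|/4$.

Let $s'$ be an independent copy of $s$, and let $y_j=s_j-s_j'$. The difference $p(s_U,s_V)-p(s_U,s_V')$ is affine in $s_U$, and the coefficient of $s_i$ is $t_i=\sum_{j\in V}a_{ij}y_j$. Hence
\begin{equation}\label{eq:finner}
 |\Ex\,\ee(p)|^2\le\Ex_{s_U}|\Ex_{s_V}\ee(p)|^2\le\Ex_y\prod_{i\in W'}|\varphi_i(t_i)|\le\prod_{i\in W'}\bigl(\Ex_y|\varphi_i(t_i)|^{2\Delta}\bigr)^{1/(2\Delta)}.
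\end{equation}
The last step is Finner's inequality, since each $y_j$ occurs in at most $2\Delta$ of the $t_i$. It remains to bound each expectation on the right by a constant less than $1$.

Fix $i\in W'$. Let $L$ be a sum of $\Delta$ independent copies of $s_i-s_i'$, so that $|\varphi_i(t)|^{2\Delta}=\Ex\,\ee(tL)$. Exchanging the two expectations gives
\[
 \Ex_y|\varphi_i(t_i)|^{2\Delta}=\Ex_L\prod_{j\in V}|\varphi_j(La_{ij})|^2\le\Ex_Le^{-2\rho\Sigma},\qquad\Sigma=\sum_{j\in V}\sin^2(\pi La_{ij}).
\]
For $|a|\le1/2$, inequality~\eqref{eq:phi} and the bound $\Ex L^4\le3\Delta^2$ give
\begin{align*}
 \Ex\sin^2(\pi La)&=\tfrac12\bigl(1-|\varphi_i(a)|^{2\Delta}\bigr)\ge\tfrac12\bigl(1-e^{-8\rho\Delta a^2}\bigr)\ge c\min(1,\Delta a^2),\\
 \|\sin^2(\pi La)\|_2&\le\min\bigl(1,\sqrt3\,\pi^2\Delta a^2\bigr)\le C\min(1,\Delta a^2).
\end{align*}
Put $\sigma=\sum_{j\in V}\min(1,\Delta a_{ij}^2)$. Then $\Ex\Sigma\ge c\sigma$ and $\|\Sigma\|_2\le C\sigma$. Row $i$ has at most $2\Delta$ nonzero entries, so Cauchy--Schwarz gives
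\[
 \sigma\ge\min\Bigl(1,\Delta\sum_{j\in V}a_{ij}^2\Bigr)\ge\kappa^2/8 .
\]
By the Paley--Zygmund inequality, $\Sigma\ge c\kappa^2/16$ with probability at least $c^2/(4C^2)$. So $\Ex e^{-2\rho\Sigma}\le e^{-c'}$ for a constant $c'>0$. Now~\eqref{eq:finner} proves the lemma with $c_0=c'/16$.
\end{proof}

\subsection{Decoupling the Heavy Spins}

Choose $\Delta_0=\Delta_0(\delta)$ so that for $\Delta>\Delta_0$, condition~\eqref{eq:uniq} implies $|J_{ij}|\le(1-\delta/2)/\Delta$. In this subsection we assume $\Delta>\Delta_0$.

The map $m\mapsto\tanh(h+Jm)$ is then a contraction in the maximum norm. Let $m$ be its fixed point, which iteration computes to exponential accuracy. Put $g=h+Jm$, $\xi=x-m$, and
\[
 G(x)=\sum_{i<j,\ \{i,j\}\cap W\ne\emptyset}J_{ij}\xi_i\xi_j .
\]
For real $z$, let $\mu_z$ be proportional to $\exp(H+(z-1)G)$. Let $J^z$ be obtained from $J$ by multiplying the couplings that touch $W$ by $z$. Then
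\[
 \mu_z(x)\ \propto\ \exp\Bigl(\sum_{i<j}J^z_{ij}\xi_i\xi_j+\sum_ig_i\xi_i\Bigr).
\]
We have $\mu_1=\mu$. Under $\mu_0$, the spins in $W$ are independent of each other and of the remaining spins. The remaining spins form a model in $\cU(\Delta,\delta,b+2)$.

\begin{lemma}\label{lem:decouple}
For real $|z|\le1+\delta/4$, we have $\bigl|\log\Ex_{\mu_0}e^{zG}\bigr|\le C|W|/\Delta$.
\end{lemma}

\begin{proof}
The logarithm vanishes at $z=0$ and has derivative $\Ex_{\mu_z}G$. So it suffices to show that $|\Ex_{\mu_z}G|\le C|W|/\Delta$. All expectations and norms below refer to $\mu_z$. Note that $|J^z_{ij}|\le(1-\delta/4)/\Delta$.

Following~\cite{Cha07}, we subtract conditional means. Put
\[
 \zeta_i=\sum_jJ^z_{ij}\xi_j,\qquad\beta_i=x_i-\tanh(g_i+\zeta_i)=x_i-\Ex[x_i\mid x_{-i}].
\]
Then $\Ex\beta_i^2\le1$, and $\beta_i$ is orthogonal to every function that does not depend on $x_i$. Since $m_i=\tanh g_i$, we also have $|\xi_i-\beta_i|\le|\zeta_i|$. For $k\ne j$, the function $\beta_k$ is uniformly within $|J^z_{jk}|$ of a function that does not depend on $x_j$. Hence $|\Ex\beta_j\beta_k|\le|J^z_{jk}|$, and
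\[
 \Bigl\|\sum_j\alpha_j\beta_j\Bigr\|_2^2\le(1+\|J^z\|)\sum_j\alpha_j^2\le2\sum_j\alpha_j^2\qquad\text{for all real }\alpha .
\]

Call $\sum_j\alpha_j\xi_j$ a \emph{local form} if it has at most $\Delta$ nonzero coefficients, each of absolute value at most $(1-\delta/4)/\Delta$. Let $B$ be the largest $L^2$ norm of a local form. Each $\zeta_j$ is a local form. Splitting $\xi_j$ into $\beta_j$ and $\xi_j-\beta_j$ therefore gives
\[
 B\le\sqrt{2/\Delta}+(1-\delta/4)B,\qquad\text{so}\qquad B^2\le\frac{32}{\delta^2\Delta}.
\]
Assign each pair in $G$ to one of its endpoints in $W$. Then $G=\sum_{i\in W}\xi_i\zeta_i'$, where $\zeta_i'$ is a local form that does not depend on $x_i$. Finally,
\[
 |\Ex\,\xi_i\zeta_i'|=|\Ex(\xi_i-\beta_i)\zeta_i'|\le\|\zeta_i\|_2\|\zeta_i'\|_2\le B^2.\qedhere
\]
\end{proof}

\subsection{Analysis of the Algorithm}

\begin{algorithm}[ht]
\caption{Estimating $\Ex_\mu\ee(p)$}\label{alg:cf}
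\KwIn{a model $\mu\in\cU(\Delta,\delta,b)$, a quadratic polynomial $p$, and an error bound $\eta$}
Reduce the coefficients of $p$ modulo $1$ and find the set $W$ of heavy spins\;
\lIf{$\exp(-c_0|W|/\Delta)\le\eta$}{\Return $0$}
\lIf{$\Delta\le\Delta_0$}{\Return an estimate of $\sum_u\mu(x_W=u)\,\Ex_\mu[\ee(p)\mid x_W=u]$}
Estimate $F_p(z)=\Ex_{\mu_0}[e^{zG}\ee(p)]$ and $F_0(z)=\Ex_{\mu_0}e^{zG}$ at imaginary points $z$, using Lemmas~\ref{lem:order} and~\ref{lem:light}\;
Extrapolate to $z=1$ by Lemma~\ref{lem:extra}, and \Return the estimate of $F_p(1)/F_0(1)$\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:cf}]
We analyze Algorithm~\ref{alg:cf}. The output $0$ is correct by Lemma~\ref{lem:heavy}. In the remaining cases $|W|\le C\Delta\log(1/\eta)$.

Suppose $\Delta\le\Delta_0$. There are only $\mathrm{poly}(1/\eta)$ assignments $u$ to $W$. Their probabilities can be estimated by Proposition~\ref{prop:Z}. After fixing $W$, all loads are at most $\kappa$, so Lemma~\ref{lem:light} estimates the conditional expectations.

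Suppose $\Delta>\Delta_0$. By the definition of $\mu_0$, we have $\Ex_\mu\ee(p)=F_p(1)/F_0(1)$. Both functions are entire, and Lemma~\ref{lem:decouple} gives
\[
 F_0(1)\ge\eta^{C},\qquad|F_p(z)|,\,|F_0(z)|\le F_0(\Re z)\le\eta^{-C}\quad\text{for }|z|\le1+\delta/4 .
\]
It is thus enough to find $F_p(1)$ and $F_0(1)$ within $\eta^{C+1}/4$. Apply Lemma~\ref{lem:extra} to $w\mapsto F_p(-\ii w)$, whose value at $\ii$ is $F_p(1)$. We need $O(\log(1/\eta))$ values
\[
 F_p(-\ii t)=\Ex_{\mu_0}\ee(p'),\qquad p'=p-\frac{t}{2\pi}G,\quad t\text{ real},
\]
each within $\eta^{C'}$. The polynomial $p'$ is real and quadratic. On pairs outside $W$ it has the same coefficients as $p$.

Apply Lemma~\ref{lem:order} to $p'$ under $\mu_0$, with $X=x_W$ and with $Y$ the remaining spins. Each overlap is the mean of a linear phase. It factors into an explicit product over spins of $W$ and the mean of a linear phase in $Y$, which Lemma~\ref{lem:light} estimates. With $M=\mathrm{poly}(n/\eta)$, we obtain a weighted list of at most $2M$ assignments $u$ to $W$. For each of them, $p'(u,\cdot)$ has all loads at most $\kappa$. So Lemma~\ref{lem:light} estimates $\Ex\,\ee(p'(u,Y))$, and the weighted average estimates $F_p(-\ii t)$. The same procedure with the same $W$ and $G$ handles $F_0$.

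The subroutines are nested to constant depth. Each makes polynomially many calls at inverse polynomial accuracy, and no constant depends on $\Delta$. This gives the running time.
\end{proof}

\section{Estimate TV Distance between Ising Models}

\setcounter{theorem}{0}
\begin{theorem}\label{thm:ising}
Fix $\delta\in(0,1)$ and $b\ge0$. Given $\Delta\ge3$, models $P,Q\in\cU(\Delta,\delta,b)$ on $n$ spins, and $\eps\in(0,1)$, a deterministic algorithm outputs $\widehat T$ with $(1-\eps)\TV(P,Q)\le\widehat T\le\TV(P,Q)$. Its running time is polynomial in the input length and $1/\eps$, with an exponent that depends only on $\delta$ and $b$.
\end{theorem}

Let $f=H_Q-H_P$, written in the variables $x_i$. Let $\theta$ be the largest absolute value of a coefficient of $f$. If $\theta=0$ we output $0$, so assume $\theta>0$.

\begin{claim}\label{cl:lb}
$\TV(P,Q)\ge c\,\theta/n$.
\end{claim}

\begin{proof}
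Let $\partial_if$ be the coefficient of $x_i$ in $f$. It is an affine function of the other spins, and it equals the difference between the two local fields at $i$. Both local fields lie in $[-b-2,b+2]$. Hence the conditional laws of $x_i$ under $P$ and $Q$ are at distance at least $c|\partial_if|$.

Let $P'$ draw $x_{-i}$ from $P$, and then draw $x_i$ from its conditional law under $Q$. Then $\TV(P',Q)\le\TV(P,Q)$, and so
\[
 c\,\Ex_P|\partial_if|\le\TV(P,P')\le2\TV(P,Q).
\]
Choose $i$ so that $\partial_if$ has a coefficient of absolute value $\theta$. If some variable $x_j$ has a coefficient of absolute value at least $\theta/(2n)$ in $\partial_if$, condition on all other spins. Both values of $x_j$ have constant probability, and one of them gives $|\partial_if|\ge\theta/(2n)$. If there is no such variable, the constant term has absolute value $\theta$, and $|\partial_if|\ge\theta/2$ everywhere.
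\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ising}]
Put $B=n^2\theta$, so that $|f|\le B$. Each variable occurs in at most $2\Delta$ quadratic monomials of $f$. By Theorem~\ref{thm:cf} and Lemma~\ref{lem:fejer}, we can estimate $\Ex_P\psi(f/B)$ for every $\psi$ as in that lemma.

Let $\Lambda=\log(Z_Q/Z_P)=\log\Ex_Pe^f$, so that $|\Lambda|\le B$. We first estimate $\Lambda/B$. If $B\ge1$, use Proposition~\ref{prop:Z}. If $B<1$, take $\psi(t)=(e^{Bt}-1)/B$. This estimates $(e^\Lambda-1)/B$, and hence $\Lambda/B$, since $|\Lambda|\le1$.

Since $Q/P=e^{f-\Lambda}$,
\[
 \frac{\TV(P,Q)}B=\Ex_P\psi(f/B)\qquad\text{for}\qquad\psi(t)=\frac{(1-e^{B(t-\Lambda/B)})_+}{B}.
\]
This function is bounded by $2$ on $[-1,1]$, and it is $1$-Lipschitz in both $t$ and $\Lambda/B$. Substituting our estimate of $\Lambda/B$, we can therefore estimate $\TV(P,Q)/B$. By Claim~\ref{cl:lb} this ratio is at least $c/n^3$, so additive error $c\,\eps/(2n^3)$ suffices.
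\end{proof}

The threshold cannot be improved. The proof of the following statement is in Appendix~\ref{app}.

\begin{proposition}\label{prop:hard}
Fix $\Delta\ge3$ and a rational $\beta$ with $(\Delta-1)\tanh\beta>1$. Unless $\mathbf{NP}=\mathbf{RP}$, there is no fully polynomial randomized approximation scheme for the TV distance between zero-field Ising models of maximum degree $\Delta$ with $|J_{ij}|\le\beta$.
\end{proposition}

\section{Estimate TV Distance to a Bayesian Network}

\begin{theorem}\label{thm:bayes}
Fix $d\ge1$. Given a Markov chain $P$ on $[q]^n$, a Bayesian network $Q$ on $[q]^n$ of in-degree at most $d$, and $\eps\in(0,1)$, a deterministic algorithm outputs $\widehat T$ with $(1-\eps)\TV(P,Q)\le\widehat T\le\TV(P,Q)$ in time polynomial in the input length and $1/\eps$. For fixed $q$, the same holds when $P$ is a Bayesian network whose moral graph has bounded treewidth.
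\end{theorem}

\begin{lemma}\label{lem:chain}
Fix $k$. For a Markov chain $X$ and a real function $p$ of order at most $k$, the quantity $\Ex\,\ee(p(X))$ can be estimated.
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. For $k\ge1$, apply Lemma~\ref{lem:order} with $Y$ empty and $M=\lceil32n^2/\eta^2\rceil$. The overlaps are instances of order at most $k-1$, so they can be estimated by induction.
\end{proof}

\subsection{Large Values Need Rare Patterns}

Write $\tr t=\min(1,|t|)$, which is a subadditive function. For $y$ in the support of a Markov chain $X=(X_1,\dots,X_n)$, put
\[
 r_k(y)=\min_{|S|\le2k}\Pr[X_S=y_S].
\]

\begin{lemma}\label{lem:rare}
If $f$ has order at most $k$, then $r_k(y)\tr{f(y)}\le(2n+1)^k\,\Ex\tr{f(X)}$ for every $y$ in the support.
\end{lemma}

\begin{proof}
The statement is trivial if $k=0$ or $n=0$. We use induction on $k$. Add a constant dummy coordinate $X_0=y_0$. For $0\le i\le n$, let $V_i$ have the law of $X_{>i}$ given $X_i=y_i$. Telescoping gives
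\[
 f(y)=f(V_0)+\sum_{i=1}^ng_i(y_{\le i-2}),\qquad g_i(u)=f(u,y_{i-1},y_i,V_i)-f(u,y_{i-1},V_{i-1}).
\]
For fixed $V_{i-1}$ and $V_i$, the function $g_i$ has order at most $k-1$.

Let $p_i=\Pr[X_{i-1}=y_{i-1},X_i=y_i]$. Let $X'$ be independent of the $V$'s and have the law of $X_{\le i-2}$ given this event. It is a Markov chain, and its version of $r_{k-1}(y_{\le i-2})$ is at least $r_k(y)/p_i$. By the Markov property, each of
\[
 (X',y_{i-1},y_i,V_i)\qquad\text{and}\qquad(X',y_{i-1},V_{i-1})
\]
has the law of $X$ conditioned on an event of probability at least $p_i$. So $\Ex\tr{g_i(X')}\le2\Ex\tr{f(X)}/p_i$. Applying the induction hypothesis to $g_i$ and averaging over the $V$'s gives
\[
 r_k(y)\,\Ex\tr{g_i(y_{\le i-2})}\le2(2n+1)^{k-1}\,\Ex\tr{f(X)}.
\]
Now sum over $i$. Use subadditivity, the fact that $V_0$ has the law of $X$, and $1+2n(2n+1)^{k-1}\le(2n+1)^k$.
\end{proof}

\subsection{Analysis of the Algorithm}

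\begin{proof}[Proof of Theorem~\ref{thm:bayes}]
Let $X\sim P$ and $k=d+1$. Write $T=\TV(P,Q)=\Ex(1-Q(X)/P(X))_+$. The denominator of $T$ divides the product of all denominators in the input. So $T=0$ or $T\ge2^{-N}$, for an explicit $N$ polynomial in the input length.

Put $\tau=\eps2^{-N}/100$. Replace the zeros in the tables by a sufficiently small number of polynomial bit length, take logarithms, and round. This gives a function $f$ of order at most $k$ with $|e^f-Q/P|\le\tau$ on the support of $P$. It satisfies $|f|\le B$ for a polynomially bounded $B\ge1$. Since $\tr t\le2|1-e^t|$,
\[
 \Ex\tr{f(X)}\le4T+2\tau,\qquad\bigl|\Ex(1-e^{f(X)})_+-T\bigr|\le\tau .
\]

\emph{An estimate at a known scale.} Suppose we know a number $U\ge\max(T,2^{-N})$. We show how to compute $T$ within $\eps U/50$.

List all events of the form $\{X_S=y_S\}$ with $|S|\le2k$ and positive probability. Call them $E_1,\dots,E_m$, ordered so that their probabilities satisfy $p_1\le\dots\le p_m$. There are polynomially many. In the manner of Karp and Luby~\cite{KL83}, assign each configuration to the first event that contains it. With $c_j(x)=\sum_{l<j}\mathbf 1[x\in E_l]$, this gives
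\begin{equation}\label{eq:strata}
 \Ex(1-e^f)_+=\sum_{j=1}^mp_j\,\Ex\bigl[\mathbf 1[c_j=0]\,(1-e^f)_+\bigm|E_j\bigr].
\end{equation}

A point $x\in E_j$ of the support with $c_j(x)=0$ has $r_k(x)=p_j$. By Lemma~\ref{lem:rare}, it satisfies $\tr{f(x)}\le5(2n+1)^kU/p_j$. Since $|f|\le B\tr f$, it also satisfies
\[
 |f(x)|\le B_j:=5B(2n+1)^kU/p_j .
\]
Apply Lemma~\ref{lem:fejer} to $\psi(t)=(1-e^{B_jt})_+/B_j$, evaluated at $t=f/B_j$. The approximation is valid wherever the indicator in~\eqref{eq:strata} is nonzero. For the indicator, use the exact formula
\[
 \mathbf 1[c_j=0]=\frac1m\sum_{l=0}^{m-1}\ee(lc_j/m).
\]
We obtain polynomially many phases of order at most $2k$. Conditioned on $E_j$, the sequence $X$ is a Markov chain whose transitions can be computed exactly. So Lemma~\ref{lem:chain} gives the $j$-th term of~\eqref{eq:strata} within $\eta\,p_jB_j=5\eta B(2n+1)^kU$, in time polynomial in $1/\eta$. An inverse polynomial $\eta$ makes the total error at most $\eps U/100$. Adding $\tau$ gives the stated accuracy.

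\emph{Finding the scale.} Try $U=1,\frac12,\frac14,\dots,2^{-N}$ in turn. If the estimate is below $U/4$, then $T<U/2$, so the next value of $U$ is valid. Otherwise $T\ge U/5$, and we stop with relative error at most $\eps/10$. If we never stop, then $T<2^{-N}$, and so $T=0$.

\emph{Bounded treewidth.} Compute a tree decomposition of the moral graph of $P$ of bounded width~\cite{Bod96}. Recursively removing a central bag turns it into a path decomposition of width $O(\log n)$. Each bag separates the earlier bags from the later ones. So the successive assignments to the bags form a Markov chain with $q^{O(\log n)}$ states, and variable elimination computes its transitions. Read each variable from one bag that contains it. Then $Q/P$ is a product of tables that each depend on boundedly many states of this chain, and the proof above applies with a different constant $k$.
\end{proof}

\appendix
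\section{Deferred Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:fejer}]
Extend $\psi$ by reflection to a $4$-Lipschitz function of period $4$. Its Fej\'er mean of degree $K$ has uniform error $O(\log K/K)$ and coefficients bounded by $4$. Riemann sums compute these coefficients to any inverse polynomial accuracy.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:extra}]
Decrease $a$ to a rational number with $1+a<R-a$. Interpolate $g$ at the points $t_k=ak/m$, for $k\in[m]$. The value of the Lagrange interpolant at $\ii$ has the form $\sum_kc_kg(t_k)$. By Hermite's remainder formula, it differs from $g(\ii)$ by
\[
 \Bigl|\frac1{2\pi\ii}\oint_{|w|=R}\frac{g(w)}{w-\ii}\prod_{k=1}^m\frac{\ii-t_k}{w-t_k}\,dw\Bigr|\le\frac{BR}{R-1}\Bigl(\frac{1+a}{R-a}\Bigr)^m .
\]
This is at most $\eta/2$ for some $m=O(\log(B/\eta))$. Errors in the values $g(t_k)$ are amplified by at most
\[
 \sum_k|c_k|\le\sum_{k=1}^m\frac{((1+a)m/a)^{m-1}}{(k-1)!\,(m-k)!}=\frac{(2(1+a)m/a)^{m-1}}{(m-1)!}=e^{O(m)}.\qedhere
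\]
\end{proof}

\paragraph{The recursion.}
A \emph{system} consists of complex couplings $K$ and complex activities $\lambda_i$. A configuration has weight $\exp(\sum_{i<j}K_{ij}x_ix_j)\prod_{i:x_i=-1}\lambda_i$, and $Z$ is the total weight. For a spin $v$, let $Z^\pm$ be the total weight with $x_v=\pm1$, and put $R_v=Z^-/Z^+$. A \emph{reduction at $v$} deletes $v$ and multiplies each other $\lambda_j$ by one of $1$, $e^{2K_{vj}}$, $e^{-2K_{vj}}$.

Consider a class of systems closed under reductions, and suppose that all its members with fewer than $n$ spins have $Z\ne0$. Take a member with $n$ spins. Then $Z^+\neq0$, because $Z^+$ is an exponential factor times the partition function of a reduction. Change the value of $x_v$ from $+1$ to $-1$ in one coupling $K_{vj}$ at a time. Each intermediate sum is again an exponential factor times the partition function of a reduction. Multiplying the successive ratios gives
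\begin{equation}\label{eq:weitz}
 R_v=\lambda_v\prod_{j\ne v}\frac{e^{-K_{vj}}+e^{K_{vj}}R_j'}{e^{K_{vj}}+e^{-K_{vj}}R_j'},\qquad Z=Z^+(1+R_v),
\end{equation}
where $R_j'$ is the ratio at $j$ in some reduction at $v$, which depends on $j$.

\begin{proof}[Proof of Lemma~\ref{lem:zero}]
Choose $\alpha\in(0,1/4]$ with $(1-\delta)\tan\alpha\le(1-\delta/2)\alpha$, and put $\gamma=\alpha\delta/2$. Take $K=J+E$ and $\lambda_i=e^{-2g_i}$. The hypothesis is closed under reductions, because a reduction at $v$ increases $|\Im g_j|$ by at most $|E_{vj}|$ and removes that term from the row sum.

We prove by induction on the number of spins that $Z\ne0$ and $R_v=e^{-2H_v}$ with $|\Im H_v|\le2\alpha$. We also prove that $|\Im H_v|\le\alpha$ if row $v$ of $J$ has at most $\Delta-1$ nonzero entries.

Write $R_j'=e^{-2H_j'}$. By~\eqref{eq:weitz} we may take
\[
 H_v=g_v+\sum_{j\ne v}\Phi(K_{vj},H_j'),\qquad\Phi(K,H)=\tfrac12\bigl[\log\cosh(H+K)-\log\cosh(H-K)\bigr].
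\]
All arguments have imaginary part at most $2\alpha+\gamma<\pi/4$ in absolute value, and $|\tanh|\le1$ on that strip. So replacing $K_{vj}$ by $J_{vj}$ changes $\Phi$ by at most $|E_{vj}|$. For real $s,t,J_{vj}$ with $|t|<\pi/2$, we have
\[
 \Im\log\cosh(s+\ii t)=\arctan(\tanh s\tan t),\qquad|\tanh(s+J_{vj})-\tanh(s-J_{vj})|\le2\tanh|J_{vj}|.
\]
Therefore $|\Im\Phi(J_{vj},H_j')|\le\tanh|J_{vj}|\cdot\tan|\Im H_j'|$.

If $J_{vj}\ne0$, then row $j$ has at most $\Delta-1$ nonzero entries once $v$ is deleted, so $|\Im H_j'|\le\alpha$. If row $v$ has $k$ nonzero entries, we conclude that
\[
 |\Im H_v|\le\gamma+\frac{k}{\Delta-1}(1-\delta)\tan\alpha\le\frac{\alpha\delta}2+\frac k{\Delta-1}\Bigl(1-\frac\delta2\Bigr)\alpha .
\]
This is at most $\alpha$ for $k\le\Delta-1$ and at most $2\alpha$ for $k=\Delta$. In particular $|\arg R_v|\le1$, so $1+R_v\ne0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mix}]
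We first prove positivity at small negative activities, by an induction like that of the Lov\'asz local lemma. Consider real systems with
\begin{equation}\label{eq:lll}
 e^{2|K_{ij}|}\le3,\qquad|\lambda_i|\le\tfrac19\exp\Bigl(-4\sum_j|K_{ij}|\Bigr).
\end{equation}
This class is closed under reductions. We claim that $Z>0$ and $|R_v|\le1/9$.

Suppose the claim holds for smaller systems. Then $Z^+>0$. For $|R|\le1/9$ and $e^{2|s|}\le3$, the derivative of $s\mapsto\log(e^s+e^{-s}R)$ lies in $[1/2,2]$. So the $j$-th factor in~\eqref{eq:weitz} is positive and at most $e^{4|K_{vj}|}$. Hence $|R_v|\le1/9$ and $Z>0$, which proves the claim.

Choose $\rho>0$ with $\frac\rho{1-\rho}e^{2b}\le e^{-8}/9$. For $y\in\{\pm1\}^n$ and a model $\mu\in\cU(\Delta,\delta,b)$, put
\[
 D(y)=\Ex_{x\sim\mu}\prod_i\Bigl(1+\frac{x_iy_i}{1-2\rho}\Bigr).
\]
In the variables $x_iy_i$, this is a positive multiple of the partition function with couplings $J_{ij}y_iy_j$ and activities $-\frac\rho{1-\rho}e^{-2h_iy_i}$. That system satisfies~\eqref{eq:lll} by~\eqref{eq:basic}, so $D(y)>0$.

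For signs $x,x'$, the average of $\bigl(1+\frac{x'y}{1-2\rho}\bigr)\bigl(1+(1-2\rho)xy\bigr)$ over $y=\pm1$ is $1+xx'$. Applying this in each coordinate gives
\[
 \mu(x)=\sum_y2^{-n}D(y)\prod_i\frac{1+(1-2\rho)x_iy_i}2,
\]
which is the required mixture.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
Suppose $(\Delta-1)\tanh\beta>1$ and $\mathbf{NP}\ne\mathbf{RP}$. Then the zero-field partition function with coupling $-\beta$ on graphs of maximum degree $\Delta$ has no fully polynomial randomized approximation scheme~\cite{SS14,GSV16}.

Delete the edges one at a time. The ratio of consecutive partition functions is an affine function of $p=P(x_i=x_j)$, where $ij$ is the deleted edge, and it lies in $[e^{-\beta},e^\beta]$. So it suffices to approximate $p$ within an inverse polynomial additive error.

Let $Q_c$ be obtained from $P$ by adding $\frac12\log c$ to $J_{ij}$, where $c>1$. Then
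\[
 \TV(P,Q_c)=\frac{(c-1)\,p(1-p)}{1+(c-1)p}.
\]
Both $c_1=e^{2\beta}$ and $c_2=e^{4\beta}$ keep the coupling in $[-\beta,\beta]$. The ratio of the two distances is a known multiple of $\frac{1+(c_2-1)p}{1+(c_1-1)p}$. On $[0,1]$ this function is bounded, and its derivative is at least a positive constant. So relative approximations of the two distances determine $p$ to the required accuracy.
\end{proof}

\end{document}
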